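# The sharp Sobolev threshold for the Dirac–Hartree model of graphene

Claude

*Autonomous unpublished manuscript*

**Abstract.** El Hajj and Méhats proved that the two-dimensional massless Dirac–Hartree system for mixed states is locally well-posed in $H^s(\mathbb R^2)$ for $s>3/8$. We show that the threshold is $s=1/4$. For $s>1/4$ the problem is unconditionally well-posed. For $0<s<1/4$ there is norm inflation at every datum, and a generic datum has no local weak solution obeying the charge inequality. At $s=1/4$, uniform continuity of the flow requires exactly half a logarithmic derivative. We also enlarge the known range on bounded domains from $1/2\le s<5/2$ to $5/12<s<7/2$.

## 1. Introduction

Fix a finite or countable family of weights $\lambda_j>0$. Let $E$ be the Hilbert space of families $z=(z_j)\subset\mathbb C^2$ with $|z|^2=\sum_j\lambda_j|z_j|^2<\infty$. Its inner product is linear in the first variable, and the Pauli matrices act on it componentwise. A pure state has one component. With $D=-i\nabla$, the model of [EM] for $\Psi(t):\mathbb R^2\to E$ is
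$$
i\partial_t\Psi=H_0\Psi+F(\Psi),\qquad \Psi(0)=\Phi, \tag{1}
$$
$$
H_0=\sigma_1D_1+\sigma_2D_2,\qquad F(\Psi)=(K*|\Psi|^2)\Psi,\qquad K(x)=\frac1{4\pi|x|}.
$$
The space $H^s(\lambda)$ of [EM] is $H^s=H^s(\mathbb R^2;E)$. We also use the spaces $H^{s,\alpha}$ with norm
$$
\|f\|_{H^{s,\alpha}}=\|w(|D|)f\|_2,\qquad w(r)=(1+r^2)^{s/2}\log^\alpha(2+r),
$$
and we put $X=H^{1/4,1/2}$.

For $0<s\le1/4$, the Sobolev and Hardy–Littlewood–Sobolev (HLS) inequalities show that $F$ is a bounded cubic map from $H^s$ to $L^p\subset H^{-1}$, where $1/p=1-3s/2$. A *solution* on a compact interval $I\ni0$ is a function in $C(I;H^{-1})\cap L^\infty(I;H^s)$, for some $s>0$, which satisfies Duhamel's formula. It is *smooth* if it belongs to $C(I;H^m)$ for every $m$.

### Previous results

El Hajj and Méhats [EM, Theorem 1.2] proved local well-posedness of (1) for $s>3/8$. For $s<1/2$ their uniqueness statement holds in an auxiliary Strichartz space.

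For pure states, Lee [L1] obtained the same range by $X^{s,b}$ methods, showed that the flow is not $C^3$ for $s<0$, and stated the range $0\le s\le3/8$ as an open problem. Scaling suggests the threshold $s=0$. To my knowledge these are the best results for (1); see also the recent account in [LY].

Lower regularity has been reached for related equations. If $|\psi|^2$ is replaced by the null form $\psi^\dagger\sigma_3\psi$, then $s>0$ suffices [L2]. For the three-dimensional boson star equation, Herr and Lenzmann [HL] proved well-posedness for $s>1/4$ and failure of $C^3$ dependence for $s<1/4$.

### New results

The relevant condition is $H^{s,\alpha}\subset X$, that is,
$$
s>\tfrac14,\qquad\text{or}\qquad s=\tfrac14\ \text{ and }\ \alpha\ge\tfrac12. \tag{$\star$}
$$

**Theorem 1 (unconditional well-posedness).** Assume $(\star)$ and let $Y=H^{s,\alpha}$. For each $R>0$ there is $T>0$ such that every $\Phi$ with $\|\Phi\|_Y\le R$ has a solution $\Psi\in C([-T,T];Y)$. This solution conserves the charge $\|\Psi\|_2^2$, and $\Phi\mapsto\Psi$ is Lipschitz on this ball. On any compact interval $I\ni 0$, solutions are unique in the whole class $L^\infty(I;X)$.

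**Theorem 2 (necessity of $(\star)$).** Suppose that $(s,\alpha)\in\mathbb R^2$ violates $(\star)$, and let $Y=H^{s,\alpha}$. There is $c>0$ such that, for every $\delta>0$, there are times $t_n\to0$ and smooth pure-state solutions $\Psi_n,\Psi_n'$ on $[0,t_n]$ with
$$
\|\Psi_n(0)\|_Y,\ \|\Psi'_n(0)\|_Y\le\delta,\qquad \|(\Psi_n-\Psi_n')(0)\|_Y\to0,\qquad \|(\Psi_n-\Psi_n')(t_n)\|_Y\ge c\delta .
$$

In particular, the flow is uniformly continuous near the origin of $H^s$ if and only if $s>1/4$.

**Theorem 3 (norm inflation and nonexistence).** Let $0<s<1/4$.

(a) For every $\Phi\in H^s$ and $\epsilon>0$ there are $t_*\in(0,\epsilon)$ and a smooth solution $\phi$ on $[0,t_*]$ with $\|\phi(0)-\Phi\|_{H^s}<\epsilon$ and $\|\phi(t_*)\|_{H^s}>1/\epsilon$.

(b) Consider the data $\Phi\in H^s$ for which, for some $T>0$, there is a solution $\Psi\in L^\infty([0,T];H^s)$ with $\|\Psi(t)\|_2\le\|\Phi\|_2$ for all $t$. These data form a meagre subset of $H^s$.

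The second model of [EM] is posed on a smooth bounded domain $\Omega\subset\mathbb R^2$. With $A=-\Delta_{\rm Dir}$ and $H^s_A=D(A^{s/2})$, it reads
$$
i\partial_t\Psi=\sigma_1A^{1/2}\Psi+\tfrac12(A^{-1/2}|\Psi|^2)\Psi. \tag{2}
$$
It is solved in [EM, Theorem 1.4] for $1/2\le s<5/2$.

**Theorem 4.** For $5/12<s<7/2$ and $E$-valued data in $H^s_A$, equation (2) has a unique local solution in $C([-T,T];H^s_A)$. When $s<1/2$, existence and uniqueness are understood in $C_tH^s_A\cap L^p_tL^q_x$, where $1/p=s/5$ and $1/q=1/2-3s/5$.

Theorems 1–3 are the main results. They do not decide whether a merely continuous flow exists on $H^{1/4}$ or on $L^2$. Theorem 4 is a short application of known tools and is not claimed to be sharp.

**Notation.** Let $P_{\le N}=\chi(D/N)$ for $N=1,2,4,\dots$, where $\chi$ is smooth, radial, equal to $1$ on $|\xi|\le1$ and supported in $|\xi|\le2$. Put $P_{\le1/2}=0$, $P_N=P_{\le N}-P_{\le N/2}$, and
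$$
\omega_N=N^{1/4}\log^{1/2}(2+N).
$$

## 2. The Coulomb norm and a Strichartz estimate

For an even kernel $k\ge0$ define
$$
\|f\|_k=\big\|k*|f|^2\big\|_\infty^{1/2},\qquad \mathcal T_k(f_1,f_2,f_3)=(k*\langle f_1,f_2\rangle)f_3 .
$$
The norm $\|\cdot\|_K$ is translation invariant, so the operators $P_{\le N}$ are uniformly bounded for it. Hardy's inequality gives $\|f\|_K\lesssim\|f\|_{H^{1/2}}$.

**Lemma 5.** For each $a\in\{1,2,3\}$,
$$
\|\mathcal T_k(f_1,f_2,f_3)\|_2\le\|f_a\|_2\prod_{b\ne a}\|f_b\|_k. \tag{3}
$$
If $Y=H^{s,\alpha}$ with $s>0$, then
$$
\|\mathcal T_K(f_1,f_2,f_3)\|_Y\lesssim\sum_a\|f_a\|_Y\prod_{b\ne a}\|f_b\|_K. \tag{4}
$$
Finally, for $f\in L^2$, uniformly in $N\le\infty$ (with $P_{\le\infty}=1$),
$$
\|P_{\le N}f\|_K^2\lesssim\sum_{M\le N}\|P_Mf\|_K^2. \tag{5}
$$

*Proof.* Cauchy–Schwarz gives $|k*\langle f_1,f_2\rangle|^2\le(k*|f_1|^2)(k*|f_2|^2)$, which proves (3) for $a=3$. For $a=1$, use in addition $\int(k*|f_1|^2)|f_3|^2=\int|f_1|^2(k*|f_3|^2)$. The case $a=2$ is symmetric.

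For (4) we use Meyer's telescoping argument. In $H^{-1}$ we have $\mathcal T_K(f_1,f_2,f_3)=\sum_M\Delta_M$, where
$$
\Delta_M=\mathcal T_K(P_{\le M}f_1,P_{\le M}f_2,P_{\le M}f_3)-\mathcal T_K(P_{\le M/2}f_1,P_{\le M/2}f_2,P_{\le M/2}f_3).
$$
By (3), $\|\Delta_M\|_2\lesssim\sum_a\|P_Mf_a\|_2\prod_{b\ne a}\|f_b\|_K$. The spectrum of $\Delta_M$ lies in $|\xi|\le6M$, so $P_N\Delta_M=0$ unless $M\ge N/8$. In that range $w(N)/w(M)\lesssim(N/M)^{s/2}$. Young's inequality for sequences gives (4).

For (5), let $f_M=P_Mf$. A Schwartz function $\varphi$ satisfies $M|\varphi(Mx)|\lesssim K(x)$. Applying this to a reproducing kernel for $f_M$ gives $\|f_M\|_\infty^2\lesssim M\|f_M\|_K^2$.

If $M\le M'/8$, then $\langle f_M,f_{M'}\rangle$ has spectrum in $|\xi|\sim M'$. Convolution with $K$ is the multiplier $1/(2|\xi|)$, so on this function $K$ may be replaced by a kernel $M'\varphi(M'x)$ with $\varphi$ Schwartz. That kernel is $O(K)$ and has $L^1$ norm $O(1/M')$. By Cauchy–Schwarz,
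$$
|K*\langle f_M,f_{M'}\rangle|\lesssim M'^{-1/2}\|f_M\|_\infty\|f_{M'}\|_K\lesssim(M/M')^{1/2}\|f_M\|_K\|f_{M'}\|_K .
$$
For $M'/8<M\le M'$ the final bound is immediate. Summation proves (5) for finite $N$, and Fatou's lemma gives the case $N=\infty$. ∎

By (4) and Hardy's inequality, $F$ is Lipschitz on bounded subsets of $H^m$ for $m\ge1$, and $\|F(f)\|_{H^m}\lesssim\|f\|_{H^1}^2\|f\|_{H^m}$. Hence data in $H^\infty$ have smooth local solutions, which continue as long as their $H^1$ norm stays bounded.

We write $\|u\|_{L^qK}$ for the $L^q$ norm of $t\mapsto\|u(t)\|_K$. The next estimate rests on a physical-space counterpart of the improved Strichartz estimates of Klainerman and Tataru [KT].

**Proposition 6.** On the time interval $[-1,1]$,
$$
\|e^{-itH_0}P_Nf\|_{L^4K}\lesssim\omega_N\|P_Nf\|_2,\qquad \|e^{-itH_0}f\|_{L^4K}\lesssim\|f\|_X. \tag{6}
$$

*Proof.* The second bound follows from the first, (5), and the triangle inequality in $L^2_t$. For $N=1$ the first bound follows from Hardy's inequality.

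Let $N\ge2$. Splitting into the positive and negative spectral subspaces of $H_0$, it suffices to consider $u(t)=e^{\pm it|D|}\beta(|D|/N)f$, where $\beta\in C_c^\infty(0,\infty)$ is real and equals $1$ on $[1/2,2]$. The kernel $G_t$ of $e^{it|D|}\beta(|D|/N)^2$ satisfies the standard bound
$$
|G_t(x)|\lesssim N^{3/2}|t|^{-1/2}\big(1+N\big||x|-|t|\big|\big)^{-2}. \tag{7}
$$
Indeed, at unit frequency, the asymptotic expansion of the Bessel function $J_0$ and radial integration by parts give the bound $(1+|x|)^{-1/2}(1+||x|-|t||)^{-3}$. Rescaling yields (7).

Any circle meets a disc $B$ of radius $r$ in a set of length at most $2\pi r$. Integrating (7) in polar coordinates gives $\int_B|G_t|\lesssim rN^{1/2}|t|^{-1/2}$. The supremum bound in (7) gives $\int_B|G_t|\lesssim r^2N^{3/2}|t|^{-1/2}$. By Schur's test, for any two discs $B,B'$ of radius $r$,
$$
\|1_Be^{it|D|}\beta(|D|/N)^21_{B'}\|_{L^2\to L^2}\lesssim a_r|t|^{-1/2},\qquad a_r=rN^{1/2}\min(1,Nr).
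$$
This also holds for $E$-valued functions, because the kernel is scalar.

Let $x(t)$ be any measurable path. The $TT^*$ argument and the HLS inequality $L^{4/3}(\mathbb R)\to L^4(\mathbb R)$ give
$$
\|1_{B(x(t),r)}u(t)\|_{L^4_tL^2_x}^2\lesssim a_r\|f\|_2^2,
$$
uniformly in the path. Choose $x(t)$ to maximize the local mass over a finite set of centres, and let these sets exhaust $\mathbb Q^2$. It follows that $m_r(t)=\sup_x\int_{B(x,r)}|u(t)|^2$ satisfies $\|m_r\|_{L^2_t}\lesssim a_r\|f\|_2^2$.

Finally, summing over dyadic $r\le1$,
$$
\|u(t)\|_K^2\lesssim\|f\|_2^2+\sum_{r\le1}r^{-1}m_r(t),\qquad \sum_{r\le1}r^{-1}a_r\lesssim\omega_N^2 .
$$
Taking the $L^2_t$ norm proves the claim. ∎

## 3. Proof of Theorem 1

### Existence and Lipschitz dependence

Let $T\le1$ and $\mathcal Z=C([-T,T];Y)\cap L^4K$. This space is complete by Fatou's lemma. Since $Y\subset X$, Proposition 6 and Minkowski's inequality bound the $\mathcal Z$ norm of a solution of $i\partial_tu=H_0u+f$ by $C(\|u(0)\|_Y+\|f\|_{L^1Y})$. By (4),
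$$
\|\mathcal T_K(u_1,u_2,u_3)\|_{L^1Y}\lesssim T^{1/2}\prod_a\|u_a\|_{\mathcal Z}.
$$
The Duhamel map is therefore a contraction on the ball of radius $2CR$ when $T^{1/2}R^2$ is small. This gives existence and Lipschitz dependence. Charge is conserved because $F(\Psi)\in L^1L^2$ and the potential is real.

### Unconditional uniqueness

If two solutions with the same datum belong to $L^2K$, then (3) and Gronwall's inequality in $L^2$ show that they coincide. It thus suffices to prove that every solution in $L^\infty(I;X)$ belongs to $L^2K$. By weak continuity, its $X$ norm is bounded at every time. We may take $I=[0,T]$ with $T\le1$; negative times are treated in the same way.

We use Strichartz estimates on short intervals, as in [KTz], with a partition adapted to the solution.

**Lemma 7.** Let $u=P_N\Psi$ and $f=P_NF(\Psi)$, where $\Psi$ is a solution on $I$. Then
$$
\int_I\|u\|_K^2\,dt\lesssim\omega_N^2\|u\|_{L^2L^2}\Big(\|u(0)\|_2^2+\int_I\|u\|_2\|f\|_2\,dt\Big)^{1/2}.
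$$

*Proof.* Note that $u\in C(I;L^2)$ and $f\in L^\infty L^2$. Fix $\epsilon>0$ and put $a(t)=\epsilon+\|u(t)\|_2$. Starting from $t_0=0$, let $t_{j+1}$ be the first time at which $\int_{t_j}^{t}\|f\|_2=a(t_j)/2$, or $T$ if there is none. The process ends after finitely many steps.

On $I_j=[t_j,t_{j+1}]$ we have $a\sim a(t_j)$. By (6), Duhamel's formula and Hölder's inequality,
$$
\int_{I_j}\|u\|_K^2\lesssim\omega_N^2|I_j|^{1/2}a(t_j)^2 .
$$
Moreover $\sum_j|I_j|a(t_j)^2\lesssim\int_Ia^2$, and $a(t_j)^2\lesssim\int_{I_{j-1}}a\|f\|_2$ for $j\ge1$. Sum in $j$ using Cauchy–Schwarz, and let $\epsilon\to0$. ∎

Now let $\Psi\in L^\infty(I;X)$ be a solution. Constants below may depend on its norm. Set
$$
c_N(t)=\omega_N\|P_N\Psi\|_2,\qquad d_N(t)=\omega_N\|P_NF(\Psi)\|_2,\qquad J_N=\int_I\|P_N\Psi\|_K^2 .
$$
Then $\sum_Nc_N(t)^2\lesssim1$, and Lemma 7 reads
$$
J_N\lesssim\|c_N\|_{L^2(I)}\Big(c_N(0)^2+\int_Ic_Nd_N\Big)^{1/2}. \tag{8}
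$$
By (3) and (5), the differences $\Delta_M=F(P_{\le M}\Psi)-F(P_{\le M/2}\Psi)$ satisfy
$$
\|\Delta_M\|_2\lesssim\omega_M^{-1}c_M\sum_{M'\le M}\|P_{M'}\Psi\|_K^2. \tag{9}
$$
Fix $\epsilon=1/100$.

*Step 1.* We have $H^{1/4}\subset L^{8/3}$, and HLS gives $\|F(f)\|_{8/5}\lesssim\|f\|_{8/3}^3$. By Bernstein's inequality, $d_N\lesssim\omega_NN^{1/4}$. Hence (8) gives $J_N\lesssim N^{1/4+\epsilon}$.

*Step 2.* HLS also gives
$$
\|F(f)-F(g)\|_{4/3}\lesssim\|f-g\|_2\,(\|f\|_{8/3}+\|g\|_{8/3})^2 .
$$
Since $\|\Psi-P_{\le N^2}\Psi\|_2\lesssim N^{-1/2}$, Bernstein's inequality yields
$$
\|P_N(F(\Psi)-F(P_{\le N^2}\Psi))\|_2\lesssim1.
$$
Step 1 and (9) give $\|\Delta_M\|_{L^1L^2}\lesssim M^\epsilon$. Summing over $M\le N^2$, we obtain $\int_Id_N\lesssim\omega_NN^{2\epsilon}$. Now (8) improves to $J_N\lesssim N^{1/6}$.

*Step 3.* For $R\ge1$ put
$$
\gamma_N=\min\big(1,(R/N)^{1/5}\big),\qquad g_R(t)=\sum_N\gamma_N\|P_N\Psi(t)\|_K^2,\qquad G_R=\int_Ig_R .
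$$
By Step 2, $G_R<\infty$. The sum in (9) is at most $g_R/\gamma_M$. Therefore, uniformly in $R$,
$$
\gamma_Nd_N\lesssim g_R\sum_{M\ge N/8}\frac{\omega_N\gamma_N}{\omega_M\gamma_M}c_M\lesssim g_R\sum_{M\ge N/8}(N/M)^{1/20}c_M .
$$
It follows that $\sum_N\gamma_Nc_Nd_N\lesssim g_R$. Multiply (8) by $\gamma_N\le\gamma_N^{1/2}$ and sum using Cauchy–Schwarz. This gives
$$
G_R\lesssim(1+G_R)^{1/2}.
$$
Thus $G_R$ is bounded independently of $R$. Letting $R\to\infty$ and using (5), we conclude that $\Psi\in L^2K$. Theorem 1 is proved. ∎

## 4. Solutions concentrated along a light ray

We consider data of dimensions $N^{-1}\times N^{-1/2}$ moving at the speed of light. Concentration along light rays as a source of ill-posedness goes back to Lindblad [Li] and is also used in [HL]. Approximation by a dispersionless equation is the method of [CCT].

The difficulty here is that the rescaled potential has size $\log N$. A direct Gronwall estimate for the error then loses a large power of $N$. We avoid this loss by using the reality of the potential, together with a high-order estimate whose growth rate does not depend on the order.

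For large $N$ and parameters $g,T>0$, write
$$
\Psi(t,x)=(gN)^{1/2}\,U\big(t/T,\ N(x_1-t),\ N^{1/2}x_2\big),\qquad \mu=gT. \tag{10}
$$
In the new variables $(\tau,y)$, equation (1) becomes
$$
i\partial_\tau U=T\big[N(\sigma_1-1)D_1+N^{1/2}\sigma_2D_2\big]U+\mu(k_N*|U|^2)U, \tag{11}
$$
where $k_N(y)=\frac1{4\pi}(y_1^2/N+y_2^2)^{-1/2}$.

The kernel $k_N$ is uniformly bounded on $|y_2|\ge1$, and
$$
\int_{-1}^1k_N\,dy_2=\frac1{2\pi}\operatorname{arsinh}\frac{N^{1/2}}{|y_1|}\lesssim\log N+\log_+\frac1{|y_1|}.
$$
Since $H^2\subset L^\infty\cap L^2_{y_1}L^\infty_{y_2}$, we obtain
$$
\|f\|_{k_N}^2\lesssim\log N\,\|f\|_{H^2}^2. \tag{12}
$$
For a Schwartz function $\rho$, the same formula gives
$$
\|k_N*\rho\|_\infty\lesssim_\rho\log N,\qquad \frac{k_N*\rho(y)}{\log N}\to\frac1{4\pi}\int\rho(z,y_2)\,dz\quad\text{pointwise}. \tag{13}
$$
For the limit, replace $\rho(y-z)$ by $\rho(y_1-z_1,y_2)$ on $|z_2|\le1$. The error is $O(1)$ because $k_N(z)\le|z_2|^{-1}$. Then apply dominated convergence in $z_1$.

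Fix a unit vector $\mathbf e\in E$ with one nonzero component and $\sigma_1\mathbf e=\mathbf e$.

**Proposition 8.** Let $u_0$ be a scalar Schwartz function, and put
$$
W_N=k_N*|u_0|^2,\qquad U^{\rm app}(\tau)=u_0e^{-i\tau\mu W_N}\mathbf e .
$$
Let $T=T_N\to0$ and $\mu=\mu_N>0$. Put $h=T+N^{-1/2}$ and $\Gamma=1+\mu\log N$. Assume that, for some constant $\Lambda$ and all large $N$,
$$
\Gamma\le\Lambda\log(1/h). \tag{14}
$$
Then, for large $N$, the smooth solution of (11) with $U(0)=u_0\mathbf e$ exists on $[0,1]$, and
$$
\sup_{0\le\tau\le1}\|U(\tau)-U^{\rm app}(\tau)\|_{H^3}\to0\qquad(N\to\infty).
$$

*Proof.* Write $k=k_N$ and $V=\mu\,k*|U|^2$. By (13), $\|U^{\rm app}\|_{H^j}\lesssim_j\Gamma^j$.

Work on an interval $[0,\tau_*]\subset[0,1]$ on which $U$ exists and $\|U-U^{\rm app}\|_{H^3}\le1$. By continuity and the continuation criterion, it suffices to improve this bound to $o(1)$, uniformly in $\tau_*$. Since $|U^{\rm app}|=|u_0|$, (12) gives
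$$
\|V\|_\infty=\mu\|U\|_k^2\le C_0\Gamma,\qquad \|U\|_{H^3}\lesssim\Gamma^3,\qquad \|VU\|_{H^2}\lesssim\Gamma^{10}. \tag{15}
$$
For the last bound, use the Leibniz rule and (3), placing the factor with the most derivatives in $L^2$.

*Step 1: the linear flow.* Let $S(\tau)$ be the unitary linear propagator of (11), and $S(\tau,\eta)$ its symbol. For $\eta_1\ne0$ put
$$
\nu=\operatorname{sgn}(\eta_1)\sqrt{\eta_1^2+\eta_2^2/N},\qquad \mathbf e'=\mathbf e+\frac{N^{-1/2}\eta_2}{\nu+\eta_1}\,\sigma_2\mathbf e .
$$
Then $(\eta_1\sigma_1+N^{-1/2}\eta_2\sigma_2)\mathbf e'=\nu\mathbf e'$. Consequently, for $|\tau|\le1$,
$$
|S(\tau,\eta)\mathbf e-\mathbf e|\le2|\mathbf e'-\mathbf e|+TN|\nu-\eta_1|\le\frac{h(1+\eta_2^2)}{|\eta_1|}.
$$
The left side is also at most $2$, so its square has integral $O(h(1+\eta_2^2))$ in $\eta_1$. Fourier inversion, the identity $S(\tau)^*=S(-\tau)$, and Cauchy–Schwarz now give
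$$
\|\langle(S(\tau)-1)f,\mathbf e\rangle\|_\infty\lesssim h^{1/2}\|f\|_{H^2}. \tag{16}
$$

*Step 2: closeness in $L^2$.* Let $u=\langle U,\mathbf e\rangle$. By Duhamel's formula, (15) and (16),
$$
u(\tau)=u_0-i\int_0^\tau Vu\,d\tau'+r(\tau),\qquad\|r\|_\infty\lesssim h^{1/2}\Gamma^{10}.
$$
At each point $y$, the function $z=u-r$ solves $z'=-iVz-iVr$ with $z(0)=u_0$. Put $u^\sharp=u_0\exp(-i\int_0^\tau V)$. Since $V$ is real, solving this ODE gives
$$
\|u-u^\sharp\|_\infty\lesssim h^{1/2}\Gamma^{11}.
$$
We have $|u^\sharp|=|u_0|$, and $\|U\|_2=\|u_0\|_2$ by conservation of charge. Hence
$$
\|U-u^\sharp\mathbf e\|_2^2=2\operatorname{Re}\int(u^\sharp-u)\overline{u^\sharp}\lesssim h^{1/2}\Gamma^{11}\|u_0\|_1 .
$$
In particular $\||U|-|u_0|\|_2\lesssim h^{1/4}\Gamma^6$. By (3), (12) and (15),
$$
\|(V-\mu W_N)u_0\|_2=\mu\big\|\mathcal T_k(|U|-|u_0|,\,|U|+|u_0|,\,u_0)\big\|_2\lesssim h^{1/4}\Gamma^7 .
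$$
Since $|u^\sharp\mathbf e-U^{\rm app}|\le\int_0^\tau|(V-\mu W_N)u_0|$, we conclude that
$$
\|U-U^{\rm app}\|_2\lesssim h^{1/4}\Gamma^7. \tag{17}
$$

*Step 3: a high Sobolev norm.* Fix an integer $n\ge9$ and let
$$
Z=1+\sum_{|\beta|=n}\|\partial^\beta U\|_2\sim_n1+\|U\|_{H^n}.
$$
Expand $\partial^\beta(VU)$ by the Leibniz rule. In three of the terms all derivatives fall on one factor. By (3) and (15), these have total $L^2$ norm at most $3C_0\Gamma\|\partial^\beta U\|_2$. The constant $C_0$ does not depend on $n$.

In every other term the orders of differentiation are $n_1\ge n_2\ge n_3$, with sum $n$, $n_1\ge3$ and $1\le n_2\le n/2$. By (3) and (12), such a term is bounded by
$$
C_n\Gamma\,\|U\|_{H^{n_1}}\|U\|_{H^{n_2+2}}\|U\|_{H^{n_3+2}} .
$$
Interpolation gives $\|U\|_{H^j}\lesssim_n\Gamma^3Z^{(j-3)_+/(n-3)}$ for $j\le n$. Also
$$
(n_1-3)+(n_2-1)+(n_3-1)_+\le n-4 .
$$
The sum of all these terms is therefore at most $C_n\Gamma^{10}Z^{1-1/(n-3)}\le Z+C_n'\Gamma^{10n}$.

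The propagator $S$ is unitary and commutes with derivatives. Gronwall's inequality and (14) thus give
$$
Z\lesssim_n\Gamma^{10n}e^{(3C_0+1)\Gamma}\le\Gamma^{10n}h^{-C_1},\qquad C_1=(3C_0+1)\Lambda. \tag{18}
$$

*Step 4: conclusion.* The bound (18) also holds for $\|U-U^{\rm app}\|_{H^n}$. Interpolating with (17),
$$
\|U-U^{\rm app}\|_{H^3}\lesssim_n\Gamma^{37}\,h^{\frac14-\frac3n(\frac14+C_1)} .
$$
Since $C_1$ is independent of $n$, we can fix $n$ so that the exponent of $h$ is at least $1/8$. The right side then tends to zero by (14). ∎

## 5. Proofs of Theorems 2 and 3

Fix $u_0(y)=a(y_1)b(y_2)\not\equiv0$, with $\hat a\in C_c^\infty(1,2)$ and $\hat b\in C_c^\infty(-1,1)$. Given $\delta>0$, choose $g=\delta^2N^{1/2}w(N)^{-2}$ in (10). Then
$$
T=\frac{\mu\,w(N)^2}{\delta^2N^{1/2}},\qquad \|\Psi(t)\|_{H^{s,\alpha}}=\delta\|w_N(D)U(t/T)\|_2,\qquad w_N(\eta)=\frac{w(|(N\eta_1,N^{1/2}\eta_2)|)}{w(N)}. \tag{19}
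$$
On $\mathcal R_N=[1,2]\times[-N^{1/2},N^{1/2}]$ we have $w_N\sim1$. In particular, the datum with profile $u_0\mathbf e$ has norm comparable to $\delta$.

### Proof of Theorem 2

Fix $\theta\ge1$ and let $\mu=\theta/\log N$. Failure of $(\star)$ means that $w(N)^2=o(N^{1/2}\log N)$, so $T\to0$. Also $\Gamma=1+\theta$, so (14) holds.

Let $U,U'$ have data $u_0\mathbf e$ and $\kappa u_0\mathbf e$, where $\kappa=(1+1/\theta)^{1/2}$. Let $\Psi,\Psi'$ be the corresponding solutions of (1). Their data have norm $O(\delta)$ and differ by $O(\delta/\theta)$.

Put $Q(y_2)=\|a\|_2^2|b(y_2)|^2/(4\pi)$. Proposition 8, (13) and dominated convergence give
$$
U'(1)-U(1)\to u_0e^{-i\theta Q}(\kappa e^{-iQ}-1)\mathbf e\quad\text{in }L^2 .
$$
The limit has spectrum in $1\le\eta_1\le2$. Restricting to $\mathcal R_N$ in (19), we obtain
$$
\liminf_{N\to\infty}\|\Psi'(T)-\Psi(T)\|_Y\gtrsim\delta\|u_0(\kappa e^{-iQ}-1)\|_2 .
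$$
As $\theta\to\infty$, the last norm tends to $\|u_0(e^{-iQ}-1)\|_2$. This is positive, because $Q$ is continuous, not identically zero, and vanishes at infinity.

Choose $\theta=\theta_n\to\infty$, and then $N=N_n$ sufficiently large. Replacing $\delta$ by a fixed multiple of it completes the proof. ∎

### Proof of Theorem 3(a)

Here $\alpha=0$ and $0<s<1/4$. First let $\Phi=0$. Take $\mu$ large but independent of $N$. Then $h\lesssim_{\mu,\delta}N^{2s-1/2}$, so $T\to0$ and (14) holds.

Let $\rho=|u_0|^2$. The map $\rho\mapsto\partial_1W_N$ has the multiplier
$$
\frac{i\eta_1}{2\sqrt{\eta_1^2+\eta_2^2/N}} .
$$
Hence $\partial_1W_N$ and $\partial_1^2W_N$ are bounded uniformly in $N$. Moreover $\partial_1W_N\to-\frac12\mathcal H\rho$ uniformly, where $\mathcal H$ is the Hilbert transform in $y_1$. Symmetrizing its kernel gives
$$
\int y_1\,\rho\,\mathcal H\rho\,dy=\frac1{2\pi}\int\Big(\int\rho\,dy_1\Big)^2dy_2>0,
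$$
so $u_0\mathcal H\rho\not\equiv0$.

For large $\mu$ and $N$, the function $f=u_0e^{-i\mu W_N}$ therefore satisfies $\|\partial_1f\|_2\gtrsim\mu$ and $\|\partial_1^2f\|_2\lesssim\mu^2$. The interpolation inequality
$$
\|\partial_1f\|_2^{2-s}\le\||D_1|^sf\|_2\,\|\partial_1^2f\|_2^{1-s}
$$
gives $\||D_1|^sf\|_2\gtrsim\mu^s$. Since $w_N(\eta)\gtrsim|\eta_1|^s$, Proposition 8 and (19) yield, for $N$ large depending on $\mu$ and $\delta$,
$$
\|\Psi(0)\|_{H^s}\lesssim\delta,\qquad\|\Psi(T)\|_{H^s}\gtrsim\delta\mu^s .
$$
The constants are independent of $\delta$, $\mu$ and $N$. Choosing $\delta$ small, then $\mu$ large, then $N$ large proves the case $\Phi=0$.

For general $\Phi$, we may assume by density that $\Phi\in H^\infty$. Let $\Psi_0$ be its smooth solution on some interval $[0,T_0]$. By the first case, there is a smooth solution $\psi$ on $[0,t_*]$, with $t_*<\min(\epsilon,T_0)$, such that
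$$
\|\psi(0)\|_{H^s}<\epsilon,\qquad\|\psi(t_*)\|_{H^s}>\epsilon^{-1}+1+\sup_t\|\Psi_0(t)\|_{H^s}.
$$
Let $\psi_z=\psi(\cdot,\cdot-z)$. We claim that
$$
F(\Psi_0+\psi_z)-F(\Psi_0)-F(\psi_z)\to0\quad\text{in }L^1([0,t_*];H^1)\quad\text{as }|z|\to\infty .
$$
Each term has the form $\mathcal T_K(f_1,f_2,f_3)$ with one or two factors translated by $z$. For factors in $C_c^\infty$ and large $|z|$, such a term either vanishes or has $H^1$ norm $O(1/|z|)$. The claim follows from the boundedness of $\mathcal T_K$ on $H^1$, density, and dominated convergence in time.

Since $F$ is Lipschitz on bounded subsets of $H^1$, Gronwall's inequality applies. For large $|z|$, the solution $\phi$ with datum $\Phi+\psi_z(0)$ exists on $[0,t_*]$ and stays within distance $1$ of $\Psi_0+\psi_z$ in $H^1$. It has the required properties. ∎

### Proof of Theorem 3(b)

We combine weak–strong stability with Baire's theorem. For related uses of these two ideas, see [St] and [ST].

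Let $\mathcal A_n$ be the set of data having a solution $\Psi$ on $[0,1/n]$ with $\|\Psi(t)\|_{H^s}\le n$ and $\|\Psi(t)\|_2\le\|\Psi(0)\|_2$ for all $t$. It suffices to show that each $\mathcal A_n$ is nowhere dense.

Let $\Psi$ be such a solution, and let $\phi$ be a smooth solution on $[0,t_*]$ with $t_*\le1/n$. Put $v=\Psi-\phi$. Since $\Psi\in W^{1,\infty}_tH^{-1}$, we may test its equation against $\phi$:
$$
\frac d{dt}\operatorname{Re}\int\langle\Psi,\phi\rangle=\int\big(K*(|\Psi|^2-|\phi|^2)\big)\operatorname{Im}\langle v,\phi\rangle .
$$
Set $q=|v||\phi|$. The charge inequality for $\Psi$ and charge conservation for $\phi$ give
$$
\|v(t)\|_2^2\le\|v(0)\|_2^2+2\int_0^t\!\!\int(2q+|v|^2)(K*q).
$$
By (3), $\int q\,(K*q)\le\|\phi\|_K^2\|v\|_2^2$. By Sobolev embedding, $q$ is bounded in $L^1\cap L^{2/(1-s)}$ in terms of $n$ and $\phi$. Since $2/(1-s)>2$, this gives $\|K*q\|_\infty\le C(n,\phi)$. Gronwall's inequality yields
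$$
\|\Psi(t_*)-\phi(t_*)\|_2\le C(n,\phi)\,\|\Psi(0)-\phi(0)\|_2. \tag{20}
$$

The ball $\{\|f\|_{H^s}\le n\}$ is closed in $L^2$. Thus, if $\|\phi(t_*)\|_{H^s}>n$, then (20) shows that $\phi(0)$ is not in the closure of $\mathcal A_n$. By part (a), such data $\phi(0)$ are dense in $H^s$. Hence $\mathcal A_n$ is nowhere dense. ∎

## 6. Proof of Theorem 4

We use the following consequences of [EM, Lemmas 3.1(i) and 3.3]:

- For $0<s<1$, $\|Vu\|_{H^s_A}\lesssim(\|V\|_{H^1_A}+\|V\|_\infty)\|u\|_{H^s_A}$.
- For $1<s<5/2$, the scalar space $H^s_A$ is an algebra.
- For $\rho\in L^2(\Omega)$, extended by zero, $|A^{-1/2}\rho|\le2K*|\rho|$.

The range $1/2\le s<5/2$ is [EM, Theorem 1.4].

*The range $5/12<s<1/2$.* Blair, Smith and Sogge [BSS, Theorem 1.1] proved the following. On a smooth bounded planar domain, solutions of the Dirichlet wave equation satisfy
$$
\|u\|_{L^p([-1,1];L^q)}\lesssim\|u(0)\|_{H^s}+\|\partial_tu(0)\|_{H^{s-1}},
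$$
provided that $p>2$, $2\le q<\infty$, $\frac3p+\frac1q\le\frac12$ and $\frac1p+\frac2q=1-s$.

The exponents of Theorem 4 satisfy these conditions. Hence $\|e^{-it\sigma_1A^{1/2}}f\|_{L^pL^q}\lesssim\|f\|_{H^s_A}$. Minkowski's inequality extends this to $E$-valued $f$, because $p,q\ge2$.

Since $s>5/12$, we have $q>4$. The third fact above then gives $\|A^{-1/2}\rho\|_{H^1_A}+\|A^{-1/2}\rho\|_\infty\lesssim\|\rho\|_{q/2}$. By the first fact,
$$
\|(A^{-1/2}\langle u_1,u_2\rangle)u_3\|_{L^1H^s_A}\lesssim T^{1-2/p}\|u_1\|_{L^pL^q}\|u_2\|_{L^pL^q}\|u_3\|_{L^\infty H^s_A}.
$$
The contraction argument in $C_tH^s_A\cap L^pL^q$ gives existence and uniqueness.

*The range $5/2\le s<7/2$.* By the algebra property and Cauchy–Schwarz in $j$, the nonlinearity of (2) is a bounded cubic map on the $E$-valued space $H^{s-1}_A$. It is therefore $C^1$ over the reals, and there is a unique local solution in $C_tH^{s-1}_A$.

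The generator $-i\sigma_1A^{1/2}$ on this space has domain $H^s_A$. For a $C^1$ nonlinearity, a mild solution whose datum lies in the domain of the generator is $C^1$ in time and remains in that domain [P, Chapter 6, Theorem 1.5]. Equation (2) then gives $A^{1/2}\Psi\in C_tH^{s-1}_A$, that is, $\Psi\in C_tH^s_A$. ∎
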